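\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{On the Gaussian CEO and Two-Encoder Problems: Strong Converses and Exact Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate regions of the quadratic Gaussian CEO problem and the quadratic Gaussian two-encoder problem are known. We ask how likely a code operating outside these regions is to meet its distortion constraints. For both problems we show that this probability decays exponentially in the blocklength, which proves the strong converse. We also determine the exponent exactly, for all rates, all distortions and any number of CEO agents. The converse bounds hold at every blocklength with no prefactor.
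\end{abstract}

\section{Introduction}

A rate region tells us when a distortion target can be met with high probability. A strong converse says that outside the region the probability of meeting the target tends to zero, and the strong converse exponent says how fast. Oohama and Han \cite{OH} found this exponent for the Slepian--Wolf problem. Oohama \cite{O18} proved an exponential strong converse for the finite-alphabet Wyner--Ziv problem, and general methods for strong converses were developed in \cite{TW}, \cite{LHV}. More recently, exact exponents were obtained for lossless coding with one helper \cite{TaW} and for the Wyner--Ziv problem \cite{W25}. A remote source with one encoder is treated in \cite{KV}. The source coding problems in these works have either lossless reproduction or a single rate-limited encoder.

Among lossy problems with several rate-limited encoders, two Gaussian problems are central. The CEO problem was posed in \cite{VB}. Its sum rate was found in \cite{O98} and its rate region in \cite{PTR}, \cite{O05}. The two-encoder problem was solved by Wagner, Tavildar and Viswanath \cite{WTV}, building on \cite{O97}. Other proofs appear in \cite{WCW}, \cite{C18}. These converses concern expected distortion, and they rely on Markov chains that are lost when one conditions on the event that the code succeeds. To our knowledge, no strong converse was known for the two-encoder problem or for the CEO problem with two or more agents. The recent refined converses for Gaussian networks in \cite{Tan1}, \cite{Tan2} concern channel coding.

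We determine the strong converse exponent of both problems. Our starting point is the converse of Soundararajan, Wagner and Vishwanath \cite{SWV} for the vacationing-CEO problem. That converse uses the entropy-power technique of \cite{O98} together with the mean squared error technique of \cite{WCW}. Following Ozarow \cite{Oz}, it also adds a Gaussian noise whose variance is tuned to create a conditional independence. We apply these tools to \emph{one cell} of a code at a time, with no averaging over messages. They then bound the derivative of the probability of the cell with respect to the variances in the model. Integrating along a suitable path of variances gives the exact exponent.

Several other ingredients are borrowed. Integrating an entropy inequality to obtain a norm inequality is the method of Gross \cite{Gross}; see \cite{BBG} for dimensional versions and \cite{LHV} for semigroups in converses. The use of H\"older's inequality for strong converses goes back to Arimoto \cite{Ar}. The relation between Fisher information and mean squared error was applied to the CEO problem in \cite{EU}. Our random code and its analysis follow \cite{YAG}.

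Section \ref{sec:prob} defines the two problems and states the results. Section \ref{sec:ach} gives an achievable exponent and Section \ref{sec:lb} a lower bound on the exponent. Section \ref{sec:eq} shows that the two agree.

\subsection{Notation}
Logarithms are natural, $[L]=\{1,\dots,L\}$ and $U_T=(U_k)_{k\in T}$. A subscript on $h$, $I$, $\Var$ or $\Cov$ names the underlying law, and $\KL$ is relative entropy. We put
\[
\phi(\theta)=\tfrac12(\theta-1-\log\theta)\ \text{ for }0<\theta\le1,\qquad \phi(\theta)=0\ \text{ for }\theta>1 .
\]
For $\theta\le1$ this is $\KL(\mathcal N(0,\theta)\|\mathcal N(0,1))$.

\section{Problem Statement and Main Results}\label{sec:prob}

Each encoder $k$ in a finite set $\mathcal K$ observes a sequence $X_k^n$. The vectors $(X_{ki})_{k\in\mathcal K}$ are i.i.d.\ over $i$, with a nondegenerate zero-mean Gaussian law $P_X$. Encoder $k$ sends a message $C_k=f_k(X_k^n)$ that takes at most $e^{nR_k}$ values, where $0\le R_k<\infty$. The sets $f_k^{-1}(c)$ are its \emph{cells}. Some of the sources carry a distortion level $D_k>0$, and the decoder forms estimates $\hat X_k^n$ of these from all the messages. The code \emph{succeeds} if $\|X_k^n-\hat X_k^n\|^2\le nD_k$ for each such $k$. Let $P_n$ be the supremum of the probability of success over all codes of blocklength $n$. Randomization does not change $P_n$.

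In the \emph{CEO problem}, $\mathcal K=\{0,1,\dots,L\}$ and
\[
X_0=S,\qquad X_k=S+N_k,\quad k\in[L],
\]
where $S,N_1,\dots,N_L$ are independent with variances $1/a_0,1/a_1,\dots,1/a_L$. Only $S$ is reproduced, at level $D_0$. The usual CEO problem is the case $R_0=0$, and $R_0>0$ is the many-help-one problem of \cite{O05}. For $r\in[0,\infty)^L$ and $T\subseteq[L]$, let
\[
\pi_T(r)=a_0+\sum_{k\in T}a_k(1-e^{-2r_k}),\qquad
G_T(r)=\sum_{k\in[L]\setminus T}(R_k-r_k)+\tfrac12\log\pi_T(r),
\]
and define $D^*=D^*(R_1,\dots,R_L)$ by
\begin{equation}\label{eq:Dstar}
\tfrac12\log\frac1{D^*}=\max_{r}\min_{T}G_T(r).
\end{equation}
By \cite{PTR}, \cite{O05}, expected distortion $D_0$ is achievable if and only if $D_0\ge e^{-2R_0}D^*$.

\begin{theorem}\label{thm:ceo}
In the CEO problem, let $\theta=D_0e^{2R_0}/D^*$. Then
\[
P_n\le e^{-n\phi(\theta)}\ \text{ for every }n,\qquad\text{and}\qquad
\lim_{n\to\infty}-\frac1n\log P_n=\phi(\theta).
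\]
\end{theorem}

In the \emph{two-encoder problem}, $\mathcal K=\{1,2\}$ and both sources are reproduced. They have unit variances and correlation $\rho\in(0,1)$; a negative correlation is removed by a change of sign. Let $q=\rho/(1-\rho^2)$. For $\tau>0$, let $\Delta(\tau)$ be the positive root of
\begin{equation}\label{eq:Delta}
\Delta+(q/\tau)^2\Delta^2=D_1D_2,
\end{equation}
and define
\begin{align*}
g_0(\tau)&=\tfrac12\log\frac{\tau^2(1-\rho^2)}{\Delta(\tau)}-R_1-R_2,\\
g_1(\tau)&=\tfrac12\log\frac{\tau(1-\rho^2+\rho^2e^{-2R_2})}{D_1}-R_1,\\
g_2(\tau)&=\tfrac12\log\frac{\tau(1-\rho^2+\rho^2e^{-2R_1})}{D_2}-R_2.
\end{align*}
By \cite{WTV}, expected distortions $(D_1/\tau,D_2/\tau)$ are achievable if and only if $g_j(\tau)\le0$ for $j=0,1,2$.

\begin{theorem}\label{thm:two}
In the two-encoder problem, let
\[
F=\int_0^1\max\{0,g_0(\tau),g_1(\tau),g_2(\tau)\}\,d\tau .
\]
Then $P_n\le e^{-nF}$ for every $n$, and $\lim_{n\to\infty}-\frac1n\log P_n=F$.
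\end{theorem}

The known rate regions are used only to interpret these theorems. Note that
\[
\frac{\tau}{\Delta(\tau)}=\frac{\tau+\sqrt{\tau^2+4q^2D_1D_2}}{2D_1D_2},
\]
so $g_0(\tau)-\frac12\log\tau$ is strictly increasing, while $g_1(\tau)-\frac12\log\tau$ and $g_2(\tau)-\frac12\log\tau$ are constant. In the two-encoder problem, define $\theta$ by $\max_jg_j(\theta)=0$. If $\theta<1$, then $F\ge\int_\theta^1\frac12\log(\tau/\theta)\,d\tau=\phi(\theta)$.

In both problems, therefore, $\theta$ is the ratio of the requested distortions to those on the boundary of the region, and the exponent is positive exactly when $\theta<1$. This is the strong converse. Since $\phi(\theta)\ge(1-\theta)^2/4$ for $\theta\le1$, a code that succeeds with probability $p$ must also have $\theta\ge1-2\sqrt{n^{-1}\log(1/p)}$.

\section{Achievability}\label{sec:ach}

We use quantization and binning, designed for an atypical joint law of the sources and the codewords. Let $Q$ be a nondegenerate zero-mean Gaussian law of $(X_k,U_k)_{k\in\mathcal K}$. It need not satisfy any Markov chain, and its source marginal need not be $P_X$. Put
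\[
J_Q(T)=h_Q(U_T)-\sum_{k\in T}h_Q(U_k|X_k),\qquad
\tilde P_Q=P_X\prod_{k\in\mathcal K}Q_{U_k|X_k}.
\]
Let $\mathcal Q$ be the set of such $Q$ that satisfy $\Var_Q(X_k|U_{\mathcal K})\le D_k$ for each reproduced source, and
\begin{equation}\label{eq:rates}
J_Q(T)\ge\sum_{k\in T}R_k\ \text{ for all }T\subseteq\mathcal K,\quad\text{with equality for }T=\mathcal K .
\end{equation}
Fix $Q\in\mathcal Q$ and define the density ratios
\[
\ell_k(x^n,u^n)=\frac{Q^n_{U_k|X_k}(u^n|x^n)}{Q^n_{U_k}(u^n)},\qquad
\mu_T(u_T^n)=\frac{Q^n_{U_T}(u_T^n)}{\prod_{k\in T}Q^n_{U_k}(u_k^n)},\qquad\mu_\emptyset=1 .
\]

\subsection{Codebook Generation}
For each $k$, draw $M_k'=\lceil e^{nI_Q(X_k;U_k)}\rceil$ codewords $u_k^n(j)$ independently from $Q_{U_k}^n$. Assign each index $j$ independently and uniformly to one of $M_k=\lfloor e^{nR_k}\rfloor$ bins.

\subsection{Encoding}
Encoder $k$ picks an index $j$ with probability proportional to $\ell_k(X_k^n,u_k^n(j))$ and sends its bin.

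\subsection{Decoding}
The decoder picks one index from each received bin. The tuple is drawn with probability proportional to the value of $\mu_{\mathcal K}$ at the corresponding codewords. The decoder then applies $\E_Q[X_k|U_{\mathcal K}]$ to these codewords letter by letter.

\begin{lemma}\label{lem:ach}
In both problems,
\[
\limsup_{n\to\infty}-\frac1n\log P_n\le\inf_{Q\in\mathcal Q}\KL(Q\|\tilde P_Q).
\]
\end{lemma}
Appendix \ref{app:ach} contains the proof.

\section{Lower Bound}\label{sec:lb}

We begin with the identity that links entropies to probabilities.

\begin{lemma}\label{lem:der}
Let $P_\tau=\mathcal N(x_0,\tau\Sigma)$ with $\Sigma$ positive definite, and let $A$ have positive Lebesgue measure. Then
\[
\frac{d}{d\tau}\big[\tau\log P_\tau(A)\big]=h\big(P_\tau(\cdot|A)\big)-h(P_\tau).
\]
\end{lemma}
\begin{proof}
With $H(x)=\frac12(x-x_0)^{\top}\Sigma^{-1}(x-x_0)$,
\[
\tau\log P_\tau(A)=\tau\log\int_Ae^{-H/\tau}dx-\frac\tau2\log\det(2\pi\tau\Sigma).
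\]
The first term has derivative $\log\int_Ae^{-H/\tau}dx+\E[H|A]/\tau$, which is the entropy of $P_\tau(\cdot|A)$. The subtracted term has derivative $\frac12\log\det(2\pi e\tau\Sigma)=h(P_\tau)$.
\end{proof}

\subsection{The CEO problem}

An encoder $k\in[L]$ with $R_k=0$ sends nothing, and the maximum in \eqref{eq:Dstar} is attained with $r_k=0$. Deleting it changes neither $P_n$ nor $D^*$. We therefore assume $R_k>0$ for all $k\in[L]$, allowing $L=0$. The next lemma records the optimality conditions for \eqref{eq:Dstar} and is proved in Appendix \ref{app:kkt}.

\begin{lemma}\label{lem:kkt}
There are a maximizer $r\in(0,\infty)^L$ of \eqref{eq:Dstar}, sets $[L]=T_0\supsetneq T_1\supsetneq\dots\supsetneq T_m=\emptyset$, and positive numbers $\delta_0,\dots,\delta_m$ with sum one, such that $G_{T_l}(r)=\frac12\log(1/D^*)$ for every $l$ and
\begin{equation}\label{eq:kkt}
\alpha_k:=\sum_{l:\,k\notin T_l}\delta_l=\sum_{l:\,k\in T_l}\delta_lw_{kl}\quad\text{for }k\in[L],
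\qquad\text{where } w_{kl}=\frac{a_ke^{-2r_k}}{\pi_{T_l}(r)} .
\end{equation}
\end{lemma}

Fix these quantities and write $\pi_T=\pi_T(r)$. For $\theta\le1$, put
\[
\lambda=1-\theta,\qquad t_l=\theta+\lambda\sum_{i<l}\delta_i\quad(0\le l\le m+1),\qquad B_j=T_{j-1}\setminus T_j\quad(1\le j\le m).
\]
Then $t_0=\theta$ and $t_{m+1}=1$, and
\begin{equation}\label{eq:tj}
t_j=1-\lambda\alpha_k\quad\text{for }k\in B_j .
\end{equation}

We now let the variance of the source and of each noise vary separately. Given sets $A_k\subseteq\mathbb R^n$ of positive measure and numbers $t,\beta_k>0$, define
\[
p_k(s;\beta_k)=\Pr\big(s+\sqrt{\beta_k}\,N_k^n\in A_k\big),\qquad
\Phi_T(t,\beta)=t\log\E\Big[\prod_{k\in T}p_k\big(\sqrt t\,S^n;\beta_k\big)^{\beta_k/t}\Big].
\]
The following inequality is where the entropy-power and mean squared error bounds are combined.

\begin{lemma}\label{lem:cell}
For every choice of the sets $A_k$, every $l$ and all $t,\beta_k>0$,
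\[
\frac{\partial\Phi_{T_l}}{\partial t}-\sum_{k\in T_l}w_{kl}\frac{\partial\Phi_{T_l}}{\partial\beta_k}
\ \ge\ n\Big[\sum_{k\in T_l}w_{kl}r_k-\tfrac12\log\frac{\pi_{T_l}}{a_0}\Big].
\]
\end{lemma}
\begin{proof}
Write $T=T_l$, and let $\nu$ be the probability density proportional to $e^{\Psi/t}$, where
\[
\Psi(s)=-\tfrac12a_0\|s\|^2+\sum_{k\in T}\beta_k\log p_k(s;\beta_k).
\]
Let $V_k(s)$ have the law of $s+\sqrt{\beta_k}N_k^n$ conditioned on lying in $A_k$, and define the normalized mean squared errors
\[
y_k=\frac{a_k}{n\beta_k}\int\tr\Cov(V_k(s))\,\nu(s)\,ds>0 .
\]

We first check integrability. Since $A_k$ contains a bounded set of positive measure, $0\le-\log p_k=O(1+\|s\|^2)$. Jensen's inequality gives
\[
\exp\Big(\frac{a_k}{4\beta_k}\E\|V_k(s)-s\|^2\Big)\le\frac{2^{n/2}}{p_k},
\]
so $\E\|V_k(s)-s\|^2=O(1+\|s\|^2)$. Hence the derivative of $\log p_k$ in $\beta_k$, and its first two derivatives in $s$, are $O(1+\|s\|^2)$, locally uniformly in $\beta_k$. Also, $\nu$ is bounded by a multiple of a Gaussian density. Thus $\Phi_T$ is continuously differentiable, and we may differentiate under the integral and integrate by parts.

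We have $\Phi_T=t\log\int e^{\Psi/t}ds-\frac{nt}2\log(2\pi t/a_0)$. Differentiating as in Lemma \ref{lem:der} gives
\begin{equation}\label{eq:dt}
\frac{\partial\Phi_T}{\partial t}=h(\nu)-\frac n2\log\frac{2\pi et}{a_0}.
\end{equation}
Further,
\begin{equation}\label{eq:db}
\frac{\partial\Phi_T}{\partial\beta_k}
\overset{(a)}{=}\int h(V_k(s))\,\nu(s)\,ds-\frac n2\log\frac{2\pi e\beta_k}{a_k}
\overset{(b)}{\le}\frac n2\log y_k,
\end{equation}
where (a) is Lemma \ref{lem:der}, and (b) uses the Gaussian maximum entropy bound and the concavity of the logarithm.

The Hessian of $\log p_k$ in $s$ is $(a_k/\beta_k)^2\Cov(V_k(s))-(a_k/\beta_k)I$. The Fisher information of $\nu$ is therefore
\[
\mathcal I(\nu)=\int\|\nabla\log\nu\|^2\nu\,ds=-\int\tr(\nabla^2\log\nu)\,\nu\,ds
=\frac nt\Big[a_0+\sum_{k\in T}a_k(1-y_k)\Big].
\]
In particular the bracket is positive. Stam's inequality \cite{Stam}, \cite{DCT}, the infinitesimal form of the entropy power inequality, states that $h(\nu)\ge\frac n2\log(2\pi en/\mathcal I(\nu))$. With \eqref{eq:dt} and \eqref{eq:db}, it shows that the left side of the lemma is at least
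\[
-\frac n2\log\frac{a_0+\sum_{k\in T}a_k(1-y_k)}{a_0}-\frac n2\sum_{k\in T}w_{kl}\log y_k .
\]
This function of $y$ is convex. By the definition of $w_{kl}$, its gradient vanishes at $y_k=e^{-2r_k}$. Its value there is the right side of the lemma.
\end{proof}

\begin{lemma}\label{lem:ceolb}
In the CEO problem, $P_n\le e^{-n\phi(\theta)}$.
\end{lemma}
\begin{proof}
We may assume $\theta<1$. Fix a code and discard its cells of measure zero. We raise $t$ from $\theta$ to $1$ while lowering the $\beta_k$. Let $\beta_k(t)$ be continuous, with $\beta_k(\theta)=1$ and slope $-w_{kl}$ on $[t_l,t_{l+1}]$ whenever $k\in T_l$. By \eqref{eq:kkt} and \eqref{eq:tj},
\begin{equation}\label{eq:meet}
\beta_k(t_j)=1-\lambda\alpha_k=t_j\quad\text{for }k\in B_j .
\end{equation}
In particular $\beta_k$ stays positive. For $t\in[t_l,t_{l+1}]$, let
\[
Z_l(t)=\sum\exp\Phi_{T_l}(t,\beta(t)),
\]
where the sum runs over all choices of one cell $A_k$ for each $k\in T_l$. Note that $Z_m=1$. Integrating Lemma \ref{lem:cell} for each term gives
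\begin{equation}\label{eq:step1}
\log Z_l(t_l)\le\log Z_l(t_{l+1})+n\lambda\delta_l\Big[\tfrac12\log\frac{\pi_{T_l}}{a_0}-\sum_{k\in T_l}w_{kl}r_k\Big].
\end{equation}

At $t=t_j$ we remove the encoders in $B_j$. By \eqref{eq:meet}, their factors $p_k$ appear in $\Phi_{T_{j-1}}$ with exponent one, and these factors sum to one over the cells. Hence the sum of $\exp(\Phi_{T_{j-1}}/t_j)$ over the cells of these encoders is $\exp(\Phi_{T_j}/t_j)$. For nonnegative numbers $z_i$ and $0<t\le1$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\sum_{i=1}^Mz_i^{\,t}\le M^{1-t}\Big(\sum_{i=1}^Mz_i\Big)^t .
\end{equation}
Together with \eqref{eq:tj}, this yields
\begin{equation}\label{eq:step2}
\log Z_{j-1}(t_j)\le\log Z_j(t_j)+n\lambda\sum_{k\in B_j}\alpha_kR_k .
\end{equation}
Adding \eqref{eq:step1} over $l$ and \eqref{eq:step2} over $j$, and using Lemma \ref{lem:kkt}, we get
\begin{align}
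\log Z_0(\theta)&\le n\lambda\Big[\sum_l\frac{\delta_l}2\log\frac{\pi_{T_l}}{a_0}+\sum_{k\in[L]}\alpha_k(R_k-r_k)\Big]\nonumber\\
&=n\lambda\Big[\sum_l\delta_lG_{T_l}(r)-\tfrac12\log a_0\Big]
=\frac{n\lambda}2\log\frac1{a_0D^*}.\label{eq:Z0}
\end{align}

Now fix the messages of encoders $1,\dots,L$, with cells $A_1,\dots,A_L$. Success requires $S^n$ to lie in a union $\Gamma$ of at most $e^{nR_0}$ balls of radius $\sqrt{nD_0}$. Its volume satisfies
\[
|\Gamma|\le e^{nR_0}(2\pi eD_0)^{n/2}=(2\pi e\theta D^*)^{n/2}.
\]
Let $p$ be the density of $S^n$. By H\"older's inequality, the probability that these messages are sent and the code succeeds is at most
\[
\int_\Gamma p(s)\prod_kp_k(s;1)\,ds
\le|\Gamma|^{\lambda}\Big(\int p^{1/\theta}\prod_kp_k^{1/\theta}\,ds\Big)^{\theta}
=|\Gamma|^\lambda\,\theta^{n\theta/2}\Big(\frac{a_0}{2\pi}\Big)^{n\lambda/2}e^{\Phi_{T_0}(\theta,\mathbf 1)} .
\]
Summing over the messages and applying \eqref{eq:Z0} bounds the probability of success by $(e\theta)^{n\lambda/2}\theta^{n\theta/2}=e^{-n\phi(\theta)}$.
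\end{proof}

\subsection{The two-encoder problem}

Let $P_\tau$ denote the source law with its covariance multiplied by $\tau$. The next lemma carries out the two-terminal argument of \cite{WCW} on a single product set. A related entropy-power inequality, averaged over messages, is due to Courtade \cite{C18}.

\begin{lemma}\label{lem:rect}
Let $A=A_1\times A_2$ have positive measure, where $A_k\subseteq\mathbb R^n$ lies in a ball of radius $\sqrt{nD_k}$. Then
\[
h\big(P_\tau^n(\cdot|A)\big)\le\frac n2\log\big((2\pi e)^2\Delta(\tau)\big).
\]
\end{lemma}
\begin{proof}
Put $\kappa=q/\tau$ and let $(V_1,V_2)$ have law $P^n_\tau(\cdot|A)$. Its density has the form $\psi_1(v_1)\psi_2(v_2)e^{\kappa\langle v_1,v_2\rangle}$, and $\tr\Cov(V_k)\le nD_k$. Multiplying $V_1$ and dividing $V_2$ by the same positive constant preserves this form and the joint entropy. We may thus assume $\tr\Cov(V_k)\le nD$ for both $k$, where $D=\sqrt{D_1D_2}$. Let $V_\pm=(V_1\pm V_2)/\sqrt2$ and $d_\pm=\frac1n\tr\Cov(V_\pm)$. Then $d_++d_-\le2D$.

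Let $Y=V_++Z$, where $Z\sim\mathcal N(0,I/(2\kappa))$ is independent of $(V_1,V_2)$. The likelihood of $Y$ contains the factor $e^{-\kappa\langle v_1,v_2\rangle}$, so $V_1$ and $V_2$ are independent given $Y$. Consequently $V_+$ and $V_-$ have the same per-letter minimum mean squared error $\gamma$ given $Y$. Comparison with a constant estimate of $V_-$ and an affine estimate of $V_+$ gives
\[
\gamma\le d_-,\qquad\gamma\le\frac{d_+}{1+2\kappa d_+}.
\]
By the Gaussian maximum entropy bound,
\[
h(V_1,V_2)=I(V_1,V_2;Y)+h(V_1,V_2|Y)\le\frac n2\log\big((2\pi e)^2(1+2\kappa d_+)\gamma^2\big).
\]

Let $e_\pm=D\pm\kappa\Delta(\tau)$. By \eqref{eq:Delta}, $e_+e_-=\Delta(\tau)$ and $1/e_--1/e_+=2\kappa$. If $d_+\le e_+$, then
\[
(1+2\kappa d_+)\gamma^2\le\frac{d_+^2}{1+2\kappa d_+}\le\frac{e_+^2}{1+2\kappa e_+}=e_+e_- .
\]
If $d_+>e_+$, then, since $e_+\ge D$,
\[
(1+2\kappa d_+)\gamma^2\le d_+d_-\le d_+(2D-d_+)\le e_+e_- .
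\]
In either case the lemma follows.
\end{proof}

Let $g=\max\{0,g_1,g_2\}$. The function $g_0-g$ is continuous, strictly increasing, and negative near zero. Let $\tau^*$ be the largest $\tau\in(0,1]$ with $g_0(\tau)\le g(\tau)$. Since $\max\{g_1,g_2\}$ is $\frac12\log\tau$ plus a constant, integration over $(0,\tau^*]$ gives
\begin{equation}\label{eq:F}
F=\tau^*\phi\big(e^{-2g(\tau^*)}\big)+\int_{\tau^*}^1g_0(\tau)\,d\tau .
\end{equation}

\begin{lemma}\label{lem:twolb}
In the two-encoder problem, $P_n\le e^{-nF}$.
\end{lemma}
\begin{proof}
Fix a code, and let $s(\tau)$ be its probability of success under $P_\tau^n$. Let $A$ be the set of source pairs that produce a given pair of messages and lead to success. The messages fix both estimates, so $A$ is a product of two sets, each the intersection of a cell with a ball. If $A$ has positive measure, Lemmas \ref{lem:der} and \ref{lem:rect} give
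\[
\frac d{d\tau}\big[\tau\log P_\tau^n(A)\big]\le\frac n2\log\frac{\Delta(\tau)}{\tau^2(1-\rho^2)}=-n\big(g_0(\tau)+R_1+R_2\big).
\]
We integrate from $\tau^*$ to $1$, exponentiate, and sum over the at most $e^{n(R_1+R_2)}$ message pairs. By \eqref{eq:holder},
\begin{equation}\label{eq:transfer}
s(1)\le s(\tau^*)^{\tau^*}\exp\Big(-n\int_{\tau^*}^1g_0(\tau)\,d\tau\Big).
\end{equation}

Now drop the distortion constraint on $X_2$. Under $P_\tau$, what remains is a CEO problem with $L=1$. Its source $S=X_1$ is encoded at rate $R_1$, and its noisy observation $X_2/\rho$ is encoded at rate $R_2$. Equating $G_\emptyset$ and $G_{\{1\}}$ in \eqref{eq:Dstar} gives
\begin{equation}\label{eq:helper}
D^*=\tau(1-\rho^2+\rho^2e^{-2R_2}),\qquad\text{so that}\qquad D_1e^{2R_1}/D^*=e^{-2g_1(\tau)} .
\end{equation}
Lemma \ref{lem:ceolb}, applied to this problem and to the one with the indices exchanged, yields $s(\tau^*)\le\exp\big(-n\phi(e^{-2g(\tau^*)})\big)$. The lemma follows from \eqref{eq:F} and \eqref{eq:transfer}.
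\end{proof}

\section{Equivalence of the Achievable Exponent and the Lower Bound}\label{sec:eq}

We now exhibit laws $Q\in\mathcal Q$ that attain the lower bounds. If $\theta>1$, dividing the distortion levels by $\theta$ does not increase $P_n$ and leaves the claimed exponent equal to zero. We therefore assume $\theta\le1$. For an encoder that is not needed, we take $U_k$ to be a standard Gaussian independent of everything else. Such a variable contributes nothing to $J_Q$ or to $\KL(Q\|\tilde P_Q)$.

\begin{lemma}\label{lem:ceoeq}
In the CEO problem, there is $Q\in\mathcal Q$ with $\Var_Q(S|U_{\mathcal K})=D_0$ and $\KL(Q\|\tilde P_Q)=\phi(\theta)$.
\end{lemma}
\begin{proof}
We use the quantities of Lemma \ref{lem:kkt}. The observation of a deleted encoder keeps its true conditional law given $S$. Extend $P_X$ to a law $P$ by setting $U_k=X_k+W_k$ for $k\in[L]$, where the $W_k$ are independent Gaussians of variance $v_k=1/(a_k(e^{2r_k}-1))$. Write $U=U_{[L]}$. Direct computation gives $\Var_P(S|U_T)=1/\pi_T$ and
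\begin{equation}\label{eq:vars}
\gamma_k:=\Var_P(X_k|S,U)=\frac{e^{-2r_k}}{a_k},\qquad
\Var_P(X_k|U_{T_l})=\gamma_k(1+w_{kl})\quad\text{for }k\in T_l .
\end{equation}
It also gives $J_P(T)=\sum_{k\in T}r_k+\frac12\log(\pi_T/a_0)$. Since $T_m=\emptyset$ minimizes $G_T(r)$,
\begin{equation}\label{eq:JP}
J_P(T)-\sum_{k\in T}R_k=G_T(r)-G_\emptyset(r)\ge0,\quad\text{with equality for }T=T_0,\dots,T_m .
\end{equation}

We define $Q$ by changing the successive conditional laws of $P$. All conditional means are kept. The covariance of $U_{B_j}$ given $U_{T_j}$ is multiplied by $t_j$, for $j=m,\dots,1$. The variance of $S$ given $U$ is multiplied by $\theta$. The law of $X_{[L]}$ given $(S,U)$ is unchanged. Adding the contributions of the successive innovations, we find that the covariance of any two linear functions of the variables satisfies
\begin{align*}
\Cov_Q&=\Cov_P(\cdot|S,U)+\theta\big[\Cov_P(\cdot|U)-\Cov_P(\cdot|S,U)\big]
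+\sum_{j=1}^mt_j\big[\Cov_P(\cdot|U_{T_j})-\Cov_P(\cdot|U_{T_{j-1}})\big]\\
&=\Cov_P+\lambda\Cov_P(\cdot|S,U)-\lambda\sum_{l=0}^m\delta_l\Cov_P(\cdot|U_{T_l}).
\end{align*}
Given $U_k$, the noise $W_k$ equals $-X_k$ plus a constant. If $k\notin T_l$, then $W_k$ is independent of $(X_k,U_{T_l})$ under $P$. Hence, by \eqref{eq:vars}, \eqref{eq:kkt} and \eqref{eq:tj}, for $k\in B_j$,
\begin{align*}
\Cov_Q(W_k,X_k)&=\lambda\gamma_k\Big[-1+\sum_{l:\,k\in T_l}\delta_l(1+w_{kl})\Big]=0,\\
\Cov_Q(W_k,U_k)&=(1-\lambda\alpha_k)v_k=t_jv_k .
\end{align*}
Thus $Q_{U_k|X_k}=\mathcal N(X_k,t_jv_k)$. By the chain rule for relative entropy,
\[
\KL(Q\|\tilde P_Q)=\KL(Q\|P)-\sum_k\E_Q\log\frac{Q_{U_k|X_k}}{P_{U_k|X_k}}
=\phi(\theta)+\sum_j|B_j|\phi(t_j)-\sum_j|B_j|\phi(t_j)=\phi(\theta).
\]

Next we check the rates. Since conditioning reduces entropy, $h_Q(U_T)\ge\sum_jh_Q(U_{T\cap B_j}|U_{T_j})$. The factors $t_j$ in these entropies cancel against those in $h_Q(U_k|X_k)$. So, by \eqref{eq:JP},
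\[
J_Q(T)\ge\sum_j\big[J_P(T_j\cup(T\cap B_j))-J_P(T_j)\big]\ge\sum_{k\in T}R_k ,
\]
with equality for $T=[L]$.

Finally, adjoin a Gaussian observation $U_0$ of $S$, with independent noise, such that $I_Q(S;U_0|U)=R_0$. This leaves the relative entropy unchanged. Also $J_Q(T\cup\{0\})\ge J_Q(T)+R_0$, with equality for $T=[L]$, so \eqref{eq:rates} holds. Since $1/\pi_{T_0}=D^*$, we have $\Var_Q(S|U_0,U)=\theta D^*e^{-2R_0}=D_0$.
\end{proof}

\begin{lemma}\label{lem:twoeq}
In the two-encoder problem, there is $Q\in\mathcal Q$ with $\KL(Q\|\tilde P_Q)=F$.
\end{lemma}
\begin{proof}
We first work with the source law $P_{\tau^*}$. We construct $Q^*\in\mathcal Q$, with error covariance $K=\Cov_{Q^*}(X_1,X_2|U_1,U_2)$, such that
\begin{enumerate}
\item[(i)] $\KL\big(Q^*\|P_{\tau^*}Q^*_{U_1|X_1}Q^*_{U_2|X_2}\big)=\phi(e^{-2g(\tau^*)})$;
\item[(ii)] $(K^{-1})_{12}=-q/\tau^*$;
\item[(iii)] if $\tau^*<1$, then $K_{11}=D_1$ and $K_{22}=D_2$.
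\end{enumerate}
Property (ii) says that $K_{12}=(q/\tau^*)\det K$, so it implies
\begin{equation}\label{eq:K}
K_{11}K_{22}=\det K+(q/\tau^*)^2(\det K)^2 .
\end{equation}
Recall that $g_0(\tau^*)\le g(\tau^*)$, with equality if $\tau^*<1$, and that $\max_jg_j(1)\ge0$ because $\theta\le1$. Up to exchanging the indices, one of the following two cases therefore holds.

\subsection{Case 1: $g(\tau^*)=g_1(\tau^*)$}
Let $Q^*$ be the law constructed in Lemma \ref{lem:ceoeq} for the problem in \eqref{eq:helper}, with $\tau=\tau^*$. It satisfies \eqref{eq:rates}, property (i), and $K_{11}=D_1$. In that construction, the law of $X_2$ given $(X_1,U_1,U_2)$ is its law given $(X_1,U_2)$ under $P$. Here $P$ consists of $P_{\tau^*}$ and a Gaussian test channel with $I_P(X_2;U_2)=R_2$. This gives (ii), and also
\[
\det K=D_1\Var_P(X_2|X_1,U_2)
=D_1\frac{(\tau^*)^2(1-\rho^2)e^{-2R_2}}{\tau^*(1-\rho^2+\rho^2e^{-2R_2})}
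=\Delta(\tau^*)\,e^{2g_0(\tau^*)-2g_1(\tau^*)} .
\]
Thus $\det K\le\Delta(\tau^*)$, with equality if $\tau^*<1$. By \eqref{eq:Delta} and \eqref{eq:K}, $K_{22}\le D_2$, again with equality if $\tau^*<1$. Hence $Q^*\in\mathcal Q$ and (iii) holds.

\subsection{Case 2: $g_0(\tau^*)=0>\max\{g_1(\tau^*),g_2(\tau^*)\}$}
Let the sources have law $P_{\tau^*}$ and let $U_k=\sqrt{b_k/\tau^*}\,X_k+W_k$, with independent standard Gaussians $W_k$. Properties (i) and (ii) hold for all $b_1,b_2\ge0$. Condition \eqref{eq:rates} reads
\[
1+b_1+b_2+(1-\rho^2)b_1b_2=e^{2R_1+2R_2},\qquad 1+b_k\ge e^{2R_k},\quad k=1,2 .
\]
The equation makes $b_2$ a decreasing continuous function of $b_1$ and implies $(1+b_1)(1+b_2)\ge e^{2R_1+2R_2}$. The solutions therefore form an arc, possibly a single point, with $1+b_2=e^{2R_2}$ at one end and $1+b_1=e^{2R_1}$ at the other.

Along the arc, $\det K=(\tau^*)^2(1-\rho^2)e^{-2R_1-2R_2}=\Delta(\tau^*)$, so $K_{11}K_{22}=D_1D_2$ by \eqref{eq:K}. At the first end, $K_{11}=D_1e^{2g_1(\tau^*)}\le D_1$. At the second, $K_{22}\le D_2$ and hence $K_{11}\ge D_1$. By continuity, some point of the arc has $K_{11}=D_1$ and $K_{22}=D_2$. This point defines $Q^*$.

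\subsection{From $\tau^*$ to $1$}
If $\tau^*=1$, take $Q=Q^*$. Otherwise, under $Q^*$, write the source pair as a linear function of $(U_1,U_2)$ plus an independent error with covariance $K$. Let $Q_c$ be the law obtained by changing the off-diagonal entry of $K$ to $c$, where $c^2<D_1D_2$. For each $k$, the law of $(X_k,U_1,U_2)$ does not depend on $c$. Hence $Q_c\in\mathcal Q$, and $Q_c$ has the same channels $Q^*_{U_k|X_k}$.

Let
\[
\Omega(c,\tau)=\tau\KL\big(Q_c\|P_\tau Q^*_{U_1|X_1}Q^*_{U_2|X_2}\big).
\]
Since $J_{Q_c}(\mathcal K)=R_1+R_2$,
\[
\Omega(c,\tau)=\omega-qc+\tau\Big[\tfrac12\log\frac{\tau^2(1-\rho^2)}{D_1D_2-c^2}-1-R_1-R_2\Big],
\]
where $\omega$ depends on neither $c$ nor $\tau$. Put $c(\tau)=(q/\tau)\Delta(\tau)$, so that $D_1D_2-c(\tau)^2=\Delta(\tau)$. At $c=c(\tau)$ we have $\partial\Omega/\partial c=0$ and $\partial\Omega/\partial\tau=g_0(\tau)$. By (ii) and (iii), $Q_{c(\tau^*)}=Q^*$. For $Q=Q_{c(1)}$, property (i) and \eqref{eq:F} now give
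\[
\KL(Q\|\tilde P_Q)=\Omega(c(1),1)=\tau^*\phi\big(e^{-2g(\tau^*)}\big)+\int_{\tau^*}^1g_0(\tau)\,d\tau=F. \qedhere
\]
\end{proof}

Lemmas \ref{lem:ach}, \ref{lem:ceolb} and \ref{lem:ceoeq} prove Theorem \ref{thm:ceo}. Lemmas \ref{lem:ach}, \ref{lem:twolb} and \ref{lem:twoeq} prove Theorem \ref{thm:two}.

\section{Conclusion}

We proved the strong converse for the quadratic Gaussian CEO and two-encoder problems and found the exact exponent of the probability of success. Quantization and binning with Gaussian codebooks attains the exponent in both. The bounds also show that a fixed probability of failure allows a relative reduction in distortion of at most $O(n^{-1/2})$. We have not determined the exact second-order term or the error exponent inside the rate regions.

\appendices

\section{Proof of Lemma \ref{lem:ach}}\label{app:ach}

Let $\mathcal G$ be the set of source and codeword sequences for which the linear estimates of Section \ref{sec:ach} meet the distortion constraints. The code succeeds if the decoder picks the indices chosen by the encoders and the resulting sequences lie in $\mathcal G$. By symmetry among the indices, the probability of success, averaged over the random code, is at least
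\[
\E\Big[\mathbf 1_{\mathcal G}\,\frac{\mu_{\mathcal K}}{\Lambda}\prod_k\frac{M_k'\ell_k}{\Lambda_k}\Big].
\]
Here $\mathbf 1_{\mathcal G}$, $\ell_k$ and $\mu_T$ are evaluated at the codewords of index $1$. The quantity $\Lambda_k$ is the sum of $\ell_k$ over codebook $k$, and $\Lambda$ is the sum of $\mu_{\mathcal K}$ over all index tuples with the same bins as $(1,\dots,1)$.

Condition on the sources and on the codewords and bins of index $1$. The conditional mean of $\Lambda_k$ is at most $\ell_k+M_k'$. To bound that of $\Lambda$, group the tuples according to the set $T$ of positions with index $1$. Averaging $\mu_{\mathcal K}$ over the other codewords gives $\mu_T$, so the conditional mean is at most $\sum_T\mu_T\prod_{k\notin T}M_k'/M_k$.

The reciprocal of a product of positive variables is convex, so Jensen's inequality lets us replace $\Lambda$ and the $\Lambda_k$ by these bounds. The factor $\prod_k\ell_k$ changes the law of the sources and the codewords of index $1$ to $\tilde P_Q^n$. Changing measure once more, we get
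\[
P_n\ge\E_{Q^n}\Big[\frac{\mathbf 1_{\mathcal G}}{\Xi}\,\frac{d\tilde P_Q^n}{dQ^n}\Big],\qquad
\Xi=\Big(\sum_{T\subseteq\mathcal K}\frac{\mu_T}{\mu_{\mathcal K}}\prod_{k\notin T}\frac{M_k'}{M_k}\Big)\prod_k\Big(1+\frac{\ell_k}{M_k'}\Big).
\]

Under $Q^n$, the law of large numbers gives the following limits in probability:
\begin{align*}
\frac1n\log\frac{\ell_k}{M_k'}&\to0,\qquad\qquad
\frac1n\log\frac{d\tilde P_Q^n}{dQ^n}\to-\KL(Q\|\tilde P_Q),\\
\frac1n\log\Big(\frac{\mu_T}{\mu_{\mathcal K}}\prod_{k\notin T}\frac{M_k'}{M_k}\Big)&\to J_Q(\mathcal K)-J_Q(T)-\sum_{k\notin T}R_k .
\end{align*}
The last limit is at most zero by \eqref{eq:rates}, and it is zero for $T=\mathcal K$. Hence $\frac1n\log\Xi\to0$ in probability.

There are at most two distortion constraints, and each holds in the mean under $Q$. Squares of zero-mean jointly Gaussian variables are nonnegatively correlated, so the central limit theorem gives $\liminf_nQ^n(\mathcal G)\ge1/4$. It follows that $P_n\ge\exp(-n\KL(Q\|\tilde P_Q)-o(n))$.

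\section{Proof of Lemma \ref{lem:kkt}}\label{app:kkt}

If $L=0$, take $m=0$. Let $L\ge1$. Each $G_T$ is concave, and $G_\emptyset(r)\to-\infty$ as $\|r\|\to\infty$, so a maximizer $r$ exists. Call $T$ \emph{tight} if it minimizes $G_T(r)$. The problem of maximizing $z$ subject to $r\ge0$ and $z\le G_T(r)$ for all $T$ is strictly feasible. The Karush--Kuhn--Tucker conditions therefore give a probability vector $(\delta_T)$, supported on tight sets, with
\begin{equation}\label{eq:kkt0}
\sum_{T\ni k}\delta_T\frac{a_ke^{-2r_k}}{\pi_T(r)}\le\sum_{T\not\ni k}\delta_T\quad\text{for each }k,
\end{equation}
and with equality when $r_k>0$.

Suppose that $r_k=0$. Then $G_{T\cup\{k\}}(r)=G_T(r)-R_k<G_T(r)$ whenever $k\notin T$, so every tight set contains $k$. This contradicts \eqref{eq:kkt0}. Hence all the $r_k$ are positive and \eqref{eq:kkt0} holds with equality.

If neither of $T$ and $T'$ contains the other, then
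\[
\pi_T\pi_{T'}-\pi_{T\cup T'}\pi_{T\cap T'}=(\pi_{T\setminus T'}-a_0)(\pi_{T'\setminus T}-a_0)>0 .
\]
Thus $G_{T\cup T'}+G_{T\cap T'}<G_T+G_{T'}$, and $T$ and $T'$ cannot both be tight. The support of $(\delta_T)$ is therefore a chain. The two sides of \eqref{eq:kkt0} are equal and cannot both vanish, so each $k$ lies in some member of the chain and outside another. The chain thus begins with $[L]$ and ends with $\emptyset$, and \eqref{eq:kkt0} becomes \eqref{eq:kkt}.

\end{document}
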